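\documentclass[a4paper,leqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{enumerate}

\newcommand{\mz}{\mathbb{Z}}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\F}[1]{\ensuremath{\mathbb{F}_{#1}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theo}{Theorem}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{claim}{Claim}

\title[The Formanek--Procesi groups]{The Formanek--Procesi groups have the Haagerup property but no proper cubical action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
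We give a short proof that the Formanek--Procesi groups have the Haagerup property. A theorem of Gautero asserts more, namely a proper action on a finite dimensional CAT(0) cube complex. We show that this stronger assertion is false. Our proof of the Haagerup property rests on an averaging argument for amalgams over retracts, and applies to every free-by-free group with polynomially growing monodromy.
\end{abstract}

\maketitle

\section*{Introduction}

All groups in this note are discrete, and those whose Haagerup property we discuss are countable. The property goes back to \cite{Haagerup}, and \cite{Cherix} is the standard reference.

\begin{defi}
A function $f\colon\Gamma\to\mr_{\geq 0}$ on a group $\Gamma$ is \emph{conditionally negative definite} if $f(e)=0$, $f(g^{-1})=f(g)$ for all $g$, and
$$\sum_{i,j}\lambda_i\lambda_j f(g_i^{-1}g_j)\leq 0$$
for all finite families of elements $g_i\in\Gamma$ and of reals $\lambda_i$ with sum zero. The group has the \emph{Haagerup property} if it carries such a function which is \emph{proper}, meaning that all the sets $\{f\leq R\}$ are finite.
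\end{defi}

The property survives extensions with amenable quotient \cite{Jolissaint}. It does not survive extensions with free quotient, as $\mz^2\rtimes\F{2}\subset\mz^2\rtimes\mathrm{SL}_2(\mz)$ shows \cite{Burger}. Here $\F{k}$ is the free group of rank $k$. Among extensions in which both kernel and quotient are free, the following non-linear groups from \cite{Formanek} are a natural test case.

\begin{defi}
For $n\geq 2$, the \emph{$n$-th Formanek--Procesi group} is
$$G=\langle x_1,\dots,x_n,y,t_1,\dots,t_n \ ;\ t_j^{-1}x_it_j=x_i,\ t_j^{-1}yt_j=yx_j \ \ (1\leq i,j\leq n)\rangle .$$
It is the semidirect product of $\F{n+1}=\langle x_1,\dots,x_n,y\rangle$ by $\F{n}=\langle t_1,\dots,t_n\rangle$.
\end{defi}

The main theorem of Gautero's paper \cite{Gautero} states that $G$ acts properly on a CAT(0) cube complex of dimension $2n+2$, and consequently has the Haagerup property. \emph{That theorem cannot be proved in full, because its first assertion is false.} We prove the second assertion and disprove the first.

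\begin{theo}\label{haagerup}
For every $n\geq2$, the group $G$ has the Haagerup property.
\end{theo}

\begin{theo}\label{nocube}
For every $n\geq 2$, the group $G$ has no proper action on a CAT(0) cube complex, of dimension $2n+2$ or of any other dimension, finite or infinite. It has no proper action on a space with walls either.
\end{theo}

Actions on cube complexes are understood to preserve the cubical structure, as does the action constructed from walls in \cite{Gautero}. In finite dimension Theorem \ref{nocube} takes a few lines (Proposition \ref{finite}), and Remark \ref{error} locates the faulty step of \cite{Gautero}. The argument given there for the Haagerup property passes through that step, so a different one is needed. Ours is the following combination theorem. Recall that a subgroup $C\subset A$ is a \emph{retract} of $A$ if some homomorphism $A\to C$ is the identity on $C$.

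\begin{theo}\label{retract}
Let $A$, $A_1$, $A_2$ be groups with the Haagerup property.
\begin{enumerate}[\rm(1)]
\item If $C$ is a retract of both $A_1$ and $A_2$, then $A_1*_CA_2$ has the Haagerup property.
\item An HNN extension of $A$ whose two associated subgroups are retracts of $A$ has the Haagerup property.
\end{enumerate}
\end{theo}

Theorem \ref{haagerup} follows at once, since $G$ is an HNN extension of $\F{n}\times\F{n}$ which conjugates a factor to the diagonal. To prove (1), we toss a coin at each vertex of the Bass--Serre tree to decide whether the syllable read there is kept or retracted to $C$. A word with $k$ syllables is reduced to any prescribed one of them with probability at least $2^{-k}$, and this is enough for properness.

The closest earlier result we know is the theorem of Antol\'{\i}n and Dreesen on graph products \cite{AD}. Finite graph products are iterated amalgams over retracts of a special kind, and as in \cite{AD} we control the number of syllables and their sizes separately. Other criteria for groups acting on trees are given in \cite{Gal,CWW}. Averaging along a measurable cocycle is a standard device, see \cite{Jolissaint}. The obstruction in Proposition \ref{finite} is a translation length argument in the tradition of \cite{Gersten}. Its extension to walls uses a classical argument on ends of graphs and the transfer character of \cite{Cornulier}. We know of no earlier source for Theorems \ref{nocube} and \ref{retract}.

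Together with \cite{BFH}, Theorem \ref{retract} also answers the folklore question recorded in the introduction of \cite{Gautero}.

\begin{coro}\label{polynomial}
Let $m\geq2$ and $k\geq1$. If every automorphism in the image of $\sigma\colon\F{k}\to\Aut(\F{m})$ has polynomial growth, then $\F{m}\rtimes_\sigma\F{k}$ has the Haagerup property.
\end{coro}

The preprint \cite{Gautero2} claims this under additional combinatorial hypotheses, again by way of a cube complex. By Theorem \ref{nocube}, that route is closed for any class of groups containing $G$.

\section{Preliminaries}

\subsection{Notations}

Put $X=\langle x_1,\dots,x_n\rangle$ and $T=\langle t_1,\dots,t_n\rangle$. These are commuting free subgroups of $G$. Let $\alpha\colon T\to X$ be the isomorphism with $\alpha(t_j)=x_j^{-1}$. The following description of $G$ is that of \cite{Formanek}.

\begin{lemma}\label{hnn}
The group $G$ is the HNN extension of $X\times T$ with stable letter $y$ and relations
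\begin{equation}\label{relation}
y^{-1}ty=t\,\alpha(t)\qquad(t\in T).
\end{equation}
Both associated subgroups are retracts of $X\times T$.
\end{lemma}

\begin{proof}
The first family of defining relations presents $X\times T$. The second can be rewritten $y^{-1}t_jy=t_jx_j^{-1}$. This is equivalent to \eqref{relation}, since both sides of \eqref{relation} are homomorphisms in $t$. The retractions are $xt\mapsto t$ and $xt\mapsto t\alpha(t)$, for $x\in X$ and $t\in T$.
\end{proof}

\subsection{Standard facts}

Sums of conditionally negative definite functions, and their pull-backs under homomorphisms, are conditionally negative definite. We also use the following.

\begin{enumerate}[(H1)]
\item If a group acts on a tree and $v$ is a vertex, then $g\mapsto\dist(v,gv)$ is conditionally negative definite \cite{Haagerup,Cherix}. In particular $\F{n}$ and $\F{n}\times\F{n}$ have the Haagerup property.
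\item The union of an increasing sequence of subgroups with the Haagerup property has the Haagerup property \cite[Proposition 6.1.1]{Cherix}.
\item If a normal subgroup $N$ of $\Gamma$ has the Haagerup property and $\Gamma/N$ is amenable, then $\Gamma$ has the Haagerup property \cite{Jolissaint}, \cite[Example 6.1.6]{Cherix}.
\end{enumerate}

\subsection{Spaces with walls}

A \emph{space with walls} \cite{HaglundPaulin} is a set with a family of bipartitions, the \emph{walls}, only finitely many of which separate any two given points. The sides of the walls are the \emph{half-spaces}. An action preserving the walls is \emph{proper} if the number of walls between $o$ and $go$ is a proper function of $g$, where $o$ is a base point. The hyperplanes of a CAT(0) cube complex make its vertex set a space with walls, and the number of walls between two vertices is their distance in the $1$-skeleton \cite{Sageev}. We call an action on the complex proper if it is proper on this space with walls. In finite dimension this is the same as metric properness for the CAT(0) metric.

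\section{Amalgams over a retract}

In this section we prove Theorem \ref{retract}(1). Let $\Gamma=A_1*_CA_2$. The two retractions onto $C$ extend to a retraction $r\colon\Gamma\to C$. There is also a retraction $\rho_i\colon\Gamma\to A_i$ which agrees with $r$ on the other factor. Choose a proper conditionally negative definite function $f_i$ on $A_i$ and set
$$f=f_1\circ\rho_1+f_2\circ\rho_2 .$$
Then $f$ is conditionally negative definite on $\Gamma$, and its restriction to $A_1\cup A_2$ is proper.

\subsection{Definition of the cocycle}

Let $V=\Gamma/A_1\sqcup\Gamma/A_2$ be the vertex set of the Bass--Serre tree, and let $v_i$ be the vertex given by the trivial coset $A_i$. Equip $\Omega=\{0,1\}^V$ with the product $\mu$ of the uniform probability measures. The action $(g\omega)(v)=\omega(g^{-1}v)$ of $\Gamma$ on $\Omega$ preserves $\mu$.

\begin{lemma}\label{cocycle}
There are maps $\beta_\omega\colon\Gamma\to\Gamma$, indexed by $\omega\in\Omega$, such that
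\begin{equation}\label{identity}
\beta_\omega(gh)=\beta_\omega(g)\,\beta_{g^{-1}\omega}(h)\qquad(g,h\in\Gamma)
\end{equation}
and such that, whenever $a_j\in A_{i_j}$ for $1\leq j\leq k$,
\begin{equation}\label{formula}
\beta_\omega(a_1\cdots a_k)=a_1'\cdots a_k',\qquad
a_j'=\begin{cases}a_j&\text{if }\omega(a_1\cdots a_{j-1}v_{i_j})=1,\\ r(a_j)&\text{otherwise.}\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Let $\Gamma$ act on the group $\Gamma^\Omega$ of all maps $\Omega\to\Gamma$ by $(gu)(\omega)=u(g^{-1}\omega)$. For $a\in A_i$, define $u_a(\omega)$ to be $a$ if $\omega(v_i)=1$ and $r(a)$ otherwise. Then $u_{ab}=u_au_b$ for $a,b\in A_i$, and $u_a$ is $A_i$-invariant because $A_i$ fixes $v_i$. So $a\mapsto(u_a,a)$ is a homomorphism $A_i\to\Gamma^\Omega\rtimes\Gamma$. These two homomorphisms agree on $C$, where $u_a$ is the constant map $a$. Hence they extend to a homomorphism $g\mapsto(u_g,g)$ on $\Gamma$. Put $\beta_\omega(g)=u_g(\omega)$. The homomorphism property is \eqref{identity}, and iterating it gives \eqref{formula}.
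\end{proof}

\subsection{A proper function}

By \eqref{formula}, $\beta_\omega(g)$ depends on finitely many coordinates of $\omega$ when $g$ is fixed. Thus
$$\psi(g)=\int_\Omega f(\beta_\omega(g))\,d\mu(\omega)$$
is a finite average.

\begin{proposition}\label{proper}
The function $g\mapsto\psi(g)+\dist(v_1,gv_1)$ is conditionally negative definite and proper on $\Gamma$.
\end{proposition}

\begin{proof}
By \eqref{identity} we have $\beta_\omega(g)^{-1}\beta_\omega(h)=\beta_{g^{-1}\omega}(g^{-1}h)$. Since $\mu$ is invariant,
$$\psi(g^{-1}h)=\int_\Omega f\big(\beta_\omega(g)^{-1}\beta_\omega(h)\big)\,d\mu(\omega).$$
So $\psi$ is conditionally negative definite because $f$ is. The second summand is covered by (H1).

Now suppose that $\psi(g)+\dist(v_1,gv_1)\leq R$. As $A_i=(A_i\cap\ker r)\rtimes C$, we can write
$$g=m_1\cdots m_k\,b,\qquad b\in C,\quad e\neq m_j\in A_{i_j}\cap\ker r,\quad i_j\neq i_{j+1},$$
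with $k\geq0$. No $m_j$ lies in $C$, so the vertices $w_j=m_1\cdots m_{j-1}v_{i_j}$, $1\leq j\leq k$, form a path without backtracking in the tree. In particular they are distinct. If $k\geq1$, this path goes from $v_{i_1}$ to $gv_{i_k}$, whence $k-1\leq\dist(v_1,gv_1)+2$. In all cases $k\leq R+3$.

Each pattern of values of $\omega$ on $w_1,\dots,w_k$ has probability $2^{-k}$. By \eqref{formula}, $\beta_\omega(g)=b$ if all these values are $0$, and $\beta_\omega(g)=m_jb$ if only the value at $w_j$ is $1$. Therefore $b,m_1b,\dots,m_kb$ all belong to the finite set
$$\{a\in A_1\cup A_2\ :\ f(a)\leq2^{R+3}R\}.$$
These at most $R+4$ elements determine $g$, so there are finitely many possibilities for $g$.
\end{proof}

This proves Theorem \ref{retract}(1).

\section{The Haagerup property}

\subsection{HNN extensions}

\begin{proof}[Proof of Theorem \ref{retract}(2)]
Let $\Gamma=\langle A,y\ ;\ y^{-1}by=\theta(b),\ b\in C\rangle$, where $C$ and $\theta(C)$ are retracts of $A$. For $k\in\mz$ put
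$$B_k=y^{-k}Ay^k,\qquad C_k=y^{-k}\theta(C)y^k=y^{-k-1}Cy^{k+1}.$$
Then $C_k$ is a retract of both $B_k$ and $B_{k+1}$. The kernel $N$ of the map $\Gamma\to\mz$ which sends $y$ to $1$ and kills $A$ is the amalgam of the line of groups $B_k$ along the $C_k$ \cite[I.1.4]{Serre}. So the subgroups $N_k=\langle B_0,\dots,B_k\rangle$ satisfy
$$N_{k+1}=N_k*_{C_k}B_{k+1}.$$

We show by induction that $N_k$ has the Haagerup property and retracts onto $B_k$. This is clear for $k=0$. If it holds for $k$, then $C_k$ is a retract of $N_k$. Hence $N_{k+1}$ retracts onto $B_{k+1}$, and has the Haagerup property by Theorem \ref{retract}(1).

The group $N$ is the increasing union of the subgroups $y^kN_{2k}y^{-k}$, and $\Gamma/N=\mz$. We conclude by (H2) and (H3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{haagerup}]
Combine Lemma \ref{hnn}, (H1) and Theorem \ref{retract}(2).
\end{proof}

\subsection{Polynomially growing monodromy}

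The next result is needed only for Corollary \ref{polynomial}. It is \cite[Theorem 1.1]{BFH}, together with the fact, also proved there, that a group of polynomially growing outer automorphisms has a unipotent subgroup of finite index.

\begin{theorem}[\cite{BFH}]\label{kolchin}
Let $\mathcal U\subset\Out(\F{m})$ be a finitely generated subgroup all of whose elements grow polynomially. There are a finite index subgroup $\mathcal U'\subset\mathcal U$ and a finite connected graph $L$, with fundamental group $\F{m}$ and edges $E_1,\dots,E_q$, with the following property. Each element of $\mathcal U'$ is represented by a homotopy equivalence of $L$ which fixes the vertices and sends each $E_i$ to $p_iE_iu_i$, where $p_i$ and $u_i$ are possibly trivial loops using only $E_1,\dots,E_{i-1}$.
\end{theorem}

\begin{proof}[Proof of Corollary \ref{polynomial}]
By (H3) we may replace $\F{k}$ by a normal subgroup of finite index. We may therefore assume that the elements $s_1,\dots,s_k$ of a basis are represented by maps $h_j\colon L\to L$ with $h_j(E_i)=p_{ij}E_iu_{ij}$, as in Theorem \ref{kolchin}. Let $L_i$ consist of all the vertices and of $E_1,\dots,E_i$. Let $K_i$ be the union of the mapping tori of the maps $h_j|_{L_i}$, glued along $L_i$. It projects to the rose $P$ with petals $s_1,\dots,s_k$. The space $K_0$ is a disjoint union of copies of $P$, and $\pi_1(K_q)\cong\F{m}\rtimes_\sigma\F{k}$.

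To pass from $K_{i-1}$ to $K_i$, one adds the edge $E_i$ and, for each $j$, a $2$-cell with boundary
$$E_i\,s_j\,h_j(E_i)^{-1}s_j^{-1}=E_i\,(s_ju_{ij}^{-1})\,E_i^{-1}\,(s_jp_{ij})^{-1}.$$
This amounts to attaching $P\times[0,1]$ by the two maps $s_j\mapsto s_jp_{ij}$ and $s_j\mapsto s_ju_{ij}^{-1}$. On fundamental groups, both are sections of the projection to $P$. So they are injective, and their images are retracts of the fundamental groups of the components in which they land. By van Kampen's theorem, the fundamental group of the new component is an amalgam or an HNN extension as in Theorem \ref{retract}. By induction on $i$, the fundamental group of every component of $K_i$ has the Haagerup property.
\end{proof}

\section{No proper action on a cube complex}

The two propositions of this section are independent of each other. The first is enough to contradict the main theorem of \cite{Gautero}. The second gives Theorem \ref{nocube} in full.

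\subsection{Finite dimension}

Let $c=t_1t_2t_1^{-1}t_2^{-1}$ and $d=\alpha(c)$. The element $d$ has infinite order and commutes with $t_1$ and $t_2$. By \eqref{relation}, $c$ is conjugate to $cd$.

\begin{proposition}\label{finite}
In an isometric action of $G$ on a complete CAT(0) space, $d$ is never hyperbolic. In an action of $G$ on a finite dimensional CAT(0) cube complex, $d$ fixes a point, so the action is not proper.
\end{proposition}

\begin{proof}
Write $|g|$ for the translation length of $g$, and suppose that $d$ is hyperbolic, so that $|d|>0$. By \cite[II.6.8]{BH}, its minimal set splits as $\Min(d)=Y\times\mr$, with $d$ acting trivially on $Y$ and translating $\mr$ by $|d|$. Moreover, every isometry commuting with $d$ preserves $\Min(d)$ and acts there as the product of an isometry of $Y$ and a translation of $\mr$. This applies to $t_1$ and $t_2$, so their commutator $c$ acts trivially on the factor $\mr$. Translation lengths can be computed on the closed convex invariant subset $\Min(d)$ \cite[II.6.2]{BH}. Thus
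$$|cd|^2=|c|^2+|d|^2>|c|^2,$$
which is impossible for conjugate elements.

A finite dimensional CAT(0) cube complex is complete, and each of its automorphisms is either hyperbolic or has a fixed point \cite{Bridson}. The second statement follows.
\end{proof}

\subsection{Arbitrary dimension}

\begin{proposition}\label{walls}
In every action of $G$ on a space with walls, some infinite cyclic subgroup of $X$ has bounded orbits.
\end{proposition}

\begin{proof}
Let $M$ be the set of half-spaces containing the base point $o$. Then $\ell(g)=\#(M\triangle gM)$ is twice the number of walls between $o$ and $go$. In particular $\ell$ is finite, symmetric and subadditive.

Call an $X$-orbit $O$ of half-spaces \emph{essential} if $O\cap M$ and $O\setminus M$ are both infinite, and let $U$ be the union of the essential orbits. An $X$-orbit which meets both $M$ and its complement meets the finite set $\bigcup_i(M\triangle x_iM)$. So there are finitely many essential orbits, and $M\setminus U$ differs from an $X$-invariant set by a finite set. The latter fact gives
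\begin{equation}\label{bounded}
\sup_{x\in X}\#\big((M\triangle xM)\setminus U\big)<\infty .
\end{equation}
The group $T$ commutes with $X$ and its elements change $M$ by finite sets, so it permutes the essential orbits. Let $T_0\subset T$ be a finite index subgroup preserving each of them. As $T_0$ is free and non-abelian, we can choose $s\neq e$ in $[T_0,T_0]$.

\begin{claim}
The element $s$ acts with finite order on each essential orbit $O$.
\end{claim}

Put $Q=O\cap M$. The map $\ind(u)=\#(Q\setminus uQ)-\#(uQ\setminus Q)$ is a homomorphism $T_0\to\mz$, so it vanishes on the powers of $s$. Make $O$ a connected graph by joining each $z$ to $x_1z,\dots,x_nz$. Then $T_0$ acts by graph automorphisms. Finitely many edges join $Q$ to $O\setminus Q$, and we choose a finite connected subgraph $B$ containing them all.

Suppose that $s$ has infinite order on $O$. Since it commutes with the transitive action of $X$, no non-trivial power of $s$ fixes a vertex. So $uB\cap B=\emptyset$ for some power $u$ of $s$. The connected graph $uB$ then lies in $Q$ or in $O\setminus Q$. Exchanging these two sets only changes the sign of $\ind$, so we may assume $uB\subset Q$. The subgraph spanned by $(O\setminus Q)\cup B$ is connected and avoids $uB$, so it lies in $uQ$ or in $O\setminus uQ$. The first case is excluded, because $O\setminus Q$ is infinite and $uQ\setminus Q$ is finite. Hence $uQ\subset Q\setminus B\subsetneq Q$, and $\ind(u)>0$. This contradiction proves the Claim.

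\smallskip

By the Claim, some infinite cyclic subgroup $Z\subset T$ acts trivially on $U$. Let $t\in Z$ and $x=\alpha(t)$. Inside $U$, the set $txM$ coincides with $xM$, and $tM$ coincides with $M$. Outside $U$, by \eqref{bounded}, $txM$ differs from $tM$, and $xM$ differs from $M$, by a bounded number of elements. Counting inside and outside $U$ gives
$$\ell(tx)=\ell(x)+\ell(t)+O(1),$$
uniformly in $t\in Z$. On the other hand $tx=y^{-1}ty$ by \eqref{relation}, so $\ell(tx)\leq\ell(t)+2\ell(y)$. Therefore $\ell$ is bounded on $\alpha(Z)$.
\end{proof}

Proposition \ref{walls} excludes proper actions on spaces with walls, and hence on CAT(0) cube complexes. Theorem \ref{nocube} is proved.

\begin{remark}\label{error}
Here is where the construction of \cite{Gautero} fails. We use the numbering of the arXiv version, where $n=2$. In the Cayley graph of $G$ for $\{y,t_1,t_2\}$, one removes the translates of the edge $(e,t_1)$ under
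$$H_1=\langle x_2,\ t_2,\ yx_1y^{-1}t_1,\ x_1t_1^{-1}\rangle .$$
Corollary 3.7 of that paper asserts that this separates $e$ from $t_1$, and the ``vertizontal'' walls are defined by this separation. However, \eqref{relation} gives
$$y\,t_1t_2t_1^{-1}\,y^{-1}\,t_1\,y\,t_2^{-1}y^{-1}=y\,t_1x_1^{-1}\,y^{-1}=t_1 .$$
The path from $e$ which reads the word on the left crosses three edges of the form $(g,gt_1)$, namely those with $g=y$, $g=yt_1t_2t_1^{-1}$ and $g=yt_1t_2t_1^{-1}y^{-1}$.

None of these three elements lies in $H_1$. To see this, map $G$ to the wreath product $\langle z\rangle\wr\langle y\rangle\cong\mz\wr\mz$ by
$$t_1,x_1\mapsto e,\qquad t_2\mapsto z,\qquad y\mapsto y,\qquad x_2\mapsto y^{-1}z^{-1}yz .$$
The image of $H_1$ is $\langle z,y^{-1}zy\rangle$, which contains none of $y$, $yz$, $yzy^{-1}$. So the path joins $e$ to $t_1$ and avoids all the removed edges.
\end{remark}

\end{document}
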